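\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title[Stable Kneser hypergraphs and Tverberg partitions]{Stable Kneser hypergraphs of bounded degree graphs and the number of Tverberg partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a graph with $n\geq rk$ vertices and maximum degree $\Delta$, and let $KG^r(G,k)$ be the $r$-uniform Kneser hypergraph of its stable sets of size $k$. We show that $KG^r(G,k)$ has the chromatic number $\left\lceil\frac{n-(k-1)r}{r-1}\right\rceil$ of the full Kneser hypergraph whenever $r$ is a prime larger than $2\Delta$, or a prime power at least $3\Delta$. Under the same assumptions, the $r$ parts in the topological Tverberg theorem can be chosen stable. This proves a conjecture of Engstr\"om and Nor\'en, with the best possible bound for primes.

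Our main tool is a polynomial version of the $Z_p$-Tucker lemma. It also shows that, for an odd prime $p$, every continuous map from the simplex of dimension $(p-1)(d+1)$ to $\mathbb{R}^d$ has at least $(p/\pi)^{(p-1)(d+1)}/(p-1)!$ Tverberg partitions. The 1993 bound of Vu\v{c}i\'c and \v{Z}ivaljevi\'c has $\sqrt{p/2}$ in place of $p/\pi$, and the value conjectured by Sierksma, which is an upper bound, has about $p/e$.
\end{abstract}

\section{Introduction and main results}

Write $[n]=\{1,\ldots,n\}$, and let $r\geq2$, $k\geq1$ and $n\geq rk$. The Kneser hypergraph $KG^r\binom{[n]}{k}$ has one vertex for each $k$-subset of $[n]$ and one edge for each family of $r$ pairwise disjoint $k$-subsets. Its {\em chromatic number} $\chi$ is the least number of colors that can be given to the vertices with no edge monochromatic. Lov\'asz \cite{Lo78} for $r=2$, and Alon, Frankl and Lov\'asz \cite{AlFrLo86} for every $r$, showed that
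\begin{equation}\label{eq:afl}
\chi\left(KG^r\binom{[n]}{k}\right)=\left\lceil\frac{n-(k-1)r}{r-1}\right\rceil .
\end{equation}

Many vertices can be discarded without lowering this number. Given a graph $G$ on $[n]$, call a set {\em stable} if it contains no edge of $G$, and let $KG^r(G,k)$ be the subhypergraph induced by the stable $k$-sets. For which graphs does \eqref{eq:afl} remain true? Schrijver \cite{Sc78} proved that it does for the cycle when $r=2$. Ziegler \cite{Zi02} and Alon, Drewnowski and \L uczak \cite{AlDrLu09} proposed the $(r-1)$-th power of the cycle, and the case where $r$ is a power of $2$ is settled in \cite{AlDrLu09}. With a $Z_p$-Tucker lemma, Meunier \cite{Me11} treated the path for prime $r$, and deduced the result for its $(2^\mu-1)$-th power when $r$ is a product of $\mu$ primes. Frick \cite{Fr20} treated the cycle for every $r$, and its $(s-1)$-th power for prime powers $r>6s-6$.

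Frick's approach goes through a stronger, geometric question. Let $\sigma^{n-1}$ be the simplex with vertex set $[n]$ and let $f:\sigma^{n-1}\to\mathbb{R}^d$ be continuous. A {\em Tverberg partition} of $f$ into $q$ parts is an unordered partition of $[n]$ into $q$ sets such that the images of the $q$ corresponding faces have a common point. By the topological Tverberg theorem \cite{BaShSz81,Oz87,Vo96}, there is one if $q$ is a prime power and $n=(q-1)(d+1)+1$. Hell \cite{He08} asked for which graphs the parts can be chosen stable, and gave answers for cliques, stars, paths and cycles. For prime $q$, Blagojevi\'c, Matschke and Ziegler \cite{BlMaZi15} obtained the optimal answer for disjoint unions of cliques. For an arbitrary graph of maximum degree $\Delta$, a criterion of Engstr\"om \cite{En11} shows that $q>\Delta^2+\Delta$ suffices. Engstr\"om and Nor\'en \cite{EnNo14} state that a linear bound should be enough, and prove a version of this in which the simplex has $1+\varepsilon$ times as many vertices.

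\begin{conjecture}\label{conj:en}
There is a constant $K$ with the following property. If $q>K\Delta$ is a prime power, $n=(q-1)(d+1)+1$, and $G$ is a graph on $[n]$ of maximum degree $\Delta$, then every continuous map $\sigma^{n-1}\to\mathbb{R}^d$ has a Tverberg partition into $q$ stable sets.
\end{conjecture}

We obtain a linear bound in both problems. Say that a graph $G$ of maximum degree $\Delta$ is {\em $q$-admissible} if one of the following holds:
\begin{itemize}
\item[(a)] $q$ is a prime and $\deg(u)+\deg(v)<q$ for every edge $uv$, as happens when $q>2\Delta$;
\item[(b)] $q$ is a prime power and $q\geq3\Delta$.
\end{itemize}

\begin{thm}\label{thm:kneser}
Let $G$ be a $q$-admissible graph with $n\geq qk$ vertices. Then
$$\chi\left(KG^q(G,k)\right)=\left\lceil\frac{n-(k-1)q}{q-1}\right\rceil.$$
\end{thm}

\begin{corollary}\label{cor:gen}
Let $G$ be a graph with $n\geq rk$ vertices which is $q$-admissible for some divisor $q$ of $r$. Then $\chi\left(KG^r(G,k)\right)=\left\lceil\frac{n-(k-1)r}{r-1}\right\rceil$.
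\end{corollary}

\begin{thm}\label{thm:tverberg}
Let $n=(q-1)(d+1)+1$ and let $G$ be a $q$-admissible graph on $[n]$. Then every continuous map $\sigma^{n-1}\to\mathbb{R}^d$ has a Tverberg partition into $q$ stable sets. In particular, Conjecture~\ref{conj:en} holds with $K=3$, and with $K=2$ for primes.
\end{thm}

The inequality in (a) cannot be relaxed in Theorem~\ref{thm:tverberg}. Take $2q-1$ distinct points on a line. A Tverberg partition consists of the median and of a perfect matching between the $q-1$ points on its left and the $q-1$ points on its right. Join $a$ points on the left to $b$ points on the right by a complete bipartite graph, where $a,b\geq1$ and $a+b=q$. These $a$ points have only $a-1$ possible partners, so no Tverberg partition has stable parts. Thus the conclusion fails for some graph of maximum degree at most $\Delta$ whenever $q\leq2\Delta$.

The method behind case (a) also counts partitions. Let $T(q,d)$ be the least number of Tverberg partitions into $q$ parts of a continuous map $\sigma^{(q-1)(d+1)}\to\mathbb{R}^d$. Placing $q-1$ points near each vertex of a $d$-simplex and one at its center gives $T(q,d)\leq((q-1)!)^d$. In 1979, Sierksma \cite{Si79} conjectured that no affine map does better than this example; see the survey \cite{BaSo18}. For an odd prime $p$, Vu\v{c}i\'c and \v{Z}ivaljevi\'c \cite{VuZi93} proved that
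$$T(p,d)\geq\frac{1}{(p-1)!}\left(\sqrt{\frac p2}\right)^{(p-1)(d+1)},$$
and Hell \cite{He07} extended their argument to prime powers. This is roughly the square root of Sierksma's number. To our knowledge, it has remained the best lower bound for large $d$, even for affine maps. We remove the square root.

\begin{thm}\label{thm:count}
Let $p$ be an odd prime and let $\gamma_p=\dfrac{1}{2\sin(\pi/2p)}$. For every $d\geq1$,
$$T(p,d)\geq\frac{\gamma_p^{(p-1)(d+1)}}{(p-1)!}>\frac{1}{(p-1)!}\left(\frac p\pi\right)^{(p-1)(d+1)}.$$
\end{thm}

We have $\gamma_p>\sqrt{p/2}$ for every $p\geq5$. Sierksma's number is the same expression with $\gamma_p$ replaced by $((p-1)!)^{1/(p-1)}$, which is asymptotic to $p/e$. Hence his conjecture has the right exponent for primes, even for continuous maps: uniformly in $d\geq1$,
$$T(p,d)=\bigl((p-1)!\bigr)^{(1-O(1/\log p))\,d}.$$

\section{Notations and tools}

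Throughout, $p$ is a prime, $q$ is a power of $p$, and $\Gamma$ is the additive group of the field $\F_q$. When $q=p$, we write $Z_p$ for $\Gamma$ and $\omega$ for its generator $1$. A {\em $\Gamma$-complex} is a finite simplicial complex with a simplicial action of $\Gamma$. It is {\em fixed-point-free} if no point of its realization is fixed by the whole group. For $Z_p$, this means that the action is free.

The faces of the join $\Gamma^{*n}$ are the families $X=(X_c)_{c\in\Gamma}$ of pairwise disjoint subsets of $[n]$, and $\Gamma$ acts by translating the index $c$. We put $|X|=\sum_c|X_c|$. The facets are identified with the vectors $x\in\Gamma^n$, by $X_c=\{i:x_i=c\}$. For a graph $G$ on $[n]$, the faces in which every $X_c$ is stable form an invariant subcomplex $\C(G,q)$. We denote by $\partial\sigma^{q-1}$ the $\Gamma$-complex of proper subsets of $\Gamma$.

An invariant subcomplex of $\Gamma^{*n}$ has the {\em Tucker property} if it admits no equivariant continuous map to a fixed-point-free $\Gamma$-complex of dimension at most $n-2$. This property passes to larger invariant subcomplexes. Dold's theorem \cite{Do83} says that $Z_p^{*n}$ has it, and the $Z_p$-Tucker lemma of \cite{Zi02,Me11} is a special case of that fact. We shall describe much smaller subcomplexes with this property by means of polynomials.

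A {\em module} is a finite-dimensional vector space over $\F_p$ with a linear action of $Z_p$. The operator $N=1+\omega+\cdots+\omega^{p-1}=(\omega-1)^{p-1}$ is the {\em norm}, and the elements of $NM$ are the {\em norms} of the module $M$. We use the following standard facts \cite{Al86,Br82}.
\begin{itemize}
\item Every module is a direct sum of Jordan blocks $J_1,\ldots,J_p$, where $\dim J_i=i$. The block $J_p$ is free of rank one. The number of blocks of $M$ is $\dim M^{Z_p}$, and the number of free blocks is $\dim NM$.
\item The tensor product of a free module with any module is free.
\item The Tate cohomology group $\hat H^j(M)$ is $M^{Z_p}/NM$ for even $j$ and $\ker N/(\omega-1)M$ for odd $j$. These groups vanish on free modules, and a short exact sequence of modules gives a natural long exact sequence of them.
\end{itemize}
In particular, $\dim\hat H^0(M)$ is the number of non-free blocks of $M$.

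For $0\leq a\leq p-1$, let $P_a$ be the space of polynomials over $\F_p$ in one variable of degree at most $a$. For $\ba=(a_1,\ldots,a_n)$, the space $P_\ba=P_{a_1}\otimes\cdots\otimes P_{a_n}$ consists of the polynomials of degree at most $a_i$ in $x_i$. It is a module under $(\omega F)(x_1,\ldots,x_n)=F(x_1-1,\ldots,x_n-1)$, and $P_a\cong J_{a+1}$. Such polynomials are determined by the functions they define on $\F_p^n$.

Recall that $\sum_{c\in\F_p}c^e$ equals $-1$ if $e$ is a positive multiple of $p-1$, and $0$ for all other $e\geq0$. For $0\leq a\leq p-2$, send $h\in P_{p-1}$ to the linear form $g\mapsto\sum_cg(c)h(c)$ on $P_a$. This map $P_{p-1}\to P_a^*$ is equivariant and onto. Its kernel contains $P_{p-2-a}$, and equals it by a count of dimensions. Now let $0\leq a_i\leq p-2$ and $\bar a_i=p-2-a_i$ for $i\in[n]$, and form the tensor product of the $n$ two-term complexes $P_{p-1}\to P_{a_i}^*$. By the K\"unneth formula, we get an exact sequence
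\begin{equation}\label{eq:exact}
0\longrightarrow P_{\bar\ba}\longrightarrow D_n\longrightarrow\cdots\longrightarrow D_1\longrightarrow P_\ba^*\longrightarrow0 .
\end{equation}
The modules $D_j$ are free, since each of their summands has a tensor factor $P_{p-1}$. The connecting homomorphisms therefore give an isomorphism
\begin{equation}\label{eq:shift}
\hat H^{-n}(P_\ba^*)\cong\hat H^0(P_{\bar\ba}).
\end{equation}

For $\ba=\mathbf{0}$, the complex $D_n\to\cdots\to D_1\to\F_p$ is the augmented chain complex of $Z_p^{*n}$ over $\F_p$. Here a polynomial $F$ is the chain with coefficient $F(x)$ on the facet $x$. So the module of $(n-1)$-dimensional cycles is
$$\Z=P_{(p-2,\ldots,p-2)}.$$
Call $F\in\Z$ {\em essential} if it is invariant and does not belong to $N\Z$. Essential polynomials exist, because $\hat H^0(\Z)\cong\F_p$ by \eqref{eq:shift}. Let $\K_F$ be the subcomplex of $Z_p^{*n}$ generated by the facets $x$ with $F(x)\neq0$.

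\begin{lemma}[Polynomial $Z_p$-Tucker lemma]\label{lem:tucker}
If $F$ is essential, then $\K_F$ has the Tucker property.
\end{lemma}

\begin{proof}
For $n=1$, this only says that $\K_F$ is nonempty. Let $n\geq2$, and suppose that $\K_F$ maps equivariantly to a free $Z_p$-complex $\LL$ of dimension at most $n-2$. Since $Z_p^{*n}$ is $(n-2)$-connected, $\LL$ maps equivariantly to the $(n-2)$-skeleton of $Z_p^{*n}$. An equivariant cellular approximation of the composite gives an equivariant, augmentation-preserving chain map $\varphi:C_*(\K_F)\to C_*(Z_p^{*n})$ which vanishes in dimension $n-1$.

Let $\iota$ be the chain map induced by the inclusion. The modules $C_j(\K_F)$ are free, and the augmented chain complex of $Z_p^{*n}$ is exact up to dimension $n-2$. Starting from $s_{-1}=0$, we can thus choose equivariant linear maps $s_j:C_j(\K_F)\to C_{j+1}(Z_p^{*n})$ with
$$\partial s_j+s_{j-1}\partial=\iota-\varphi\qquad(0\leq j\leq n-2).$$
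On $C_{n-1}(\K_F)$, the map $\theta=\iota-s_{n-2}\partial$ satisfies $\partial\theta=\varphi\partial=\partial\varphi=0$, so it takes its values in $\Z$. Moreover $\theta(F)=F$, since $F$ is a cycle. As an invariant element of the free module $C_{n-1}(\K_F)$, the chain $F$ is equal to $Nz$ for some $z\in C_{n-1}(\K_F)$. Then $F=N\theta(z)\in N\Z$, a contradiction.
\end{proof}

This proof is a classical argument of Smith theory. Particular cycles of $Z_p^{*n}$ have been used before in the same way: joins of polygons in \cite{VuZi93}, and joins of chessboard complexes in \cite{BlMaZi15,VrZi11}. The advantage of writing cycles as polynomials is that we can prescribe their factors.

\section{Proof of the main results}

Theorems~\ref{thm:kneser} and~\ref{thm:tverberg} both follow from the next statement.

\begin{proposition}\label{prop:main}
If $G$ is $q$-admissible, then $\C(G,q)$ has the Tucker property.
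\end{proposition}

Case (b) is proved in Section~\ref{sec:powers}. In case (a), we look for an essential multiple of the graph polynomial $\prod_{uv\in E(G)}(x_u-x_v)$, familiar from the work of Alon and Tarsi \cite{AlTa92}. The following lemma supplies one factor at a time.

\begin{lemma}\label{lem:edge}
Let $\bb\in\{0,\ldots,p-2\}^n$, and let $u\neq v$ satisfy $b_u+b_v\geq p-1$. Let $\bb'$ be obtained from $\bb$ by subtracting $1$ from $b_u$ and from $b_v$. Then every invariant $H\in P_\bb$ is congruent modulo $NP_\bb$ to $(x_u-x_v)H'$ for some invariant $H'\in P_{\bb'}$.
\end{lemma}

\begin{proof}
Write $a,b,x,y$ for $b_u,b_v,x_u,x_v$, and put $j=a+b+2-p$, so that $1\leq j\leq\min(a,b)$. The submodule
$$R=(x-y)^j\,(P_{a-j}\otimes P_{b-j})$$
of $P_a\otimes P_b$ has codimension $(a+1)(b+1)-(p-1-b)(p-1-a)=pj$.

We claim that the quotient is free. For $0\leq i<j$, the exponent $e=p-1-a+i$ satisfies $1\leq e\leq b$. Setting $y=0$ in the norm of $x^ay^e$ gives
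$$\sum_{c\in\F_p}(x+c)^ac^e=\sum_{l=0}^a\binom al x^l\sum_{c\in\F_p}c^{\,p-1+i-l}=-\binom ai x^i,$$
because all the exponents $p-1+i-l$ lie strictly between $0$ and $2(p-1)$. The coefficient $\binom ai$ is nonzero, as $i\leq a<p$. On the other hand, setting $y=0$ in an element of $R$ gives a multiple of $x^j$. These $j$ norms are therefore linearly independent modulo $R$. The quotient has at least $j$ free blocks and has dimension $pj$, which proves the claim.

Hence $R$ has a free complement in $P_a\otimes P_b$. Tensoring with the factors for the other variables, we get $P_\bb=R'\oplus M$, where $M$ is free and $R'\subseteq(x_u-x_v)P_{\bb'}$. Both components of $H$ are invariant. The one in $M$ is thus a norm. The other one is $(x_u-x_v)H'$, and $H'$ is invariant since $x_u-x_v$ is invariant and the polynomial ring is a domain.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} in case \textup{(a)}]
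Start from an essential $F\in\Z$ and from $\bb=(p-2,\ldots,p-2)$. Apply Lemma~\ref{lem:edge} to the edges of $G$ in turn, each time to the polynomial $H'$ produced by the previous step. When the edge $uv$ is reached, at most $\deg(u)-1$ edges at $u$ and $\deg(v)-1$ edges at $v$ have been treated. So
$$b_u+b_v\geq2p-2-\deg(u)-\deg(v)\geq p-1,$$
and the lemma applies. Multiplication by the factors already extracted is an equivariant map $P_\bb\to\Z$, so it sends $NP_\bb$ into $N\Z$. We end with an invariant polynomial $F'\in\Z$ which is congruent to $F$ modulo $N\Z$ and divisible by $x_u-x_v$ for every edge $uv$. Thus $F'$ is essential and $\K_{F'}\subseteq\C(G,p)$. Lemma~\ref{lem:tucker} concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kneser}]
The upper bound comes from \eqref{eq:afl}. For the lower bound, we label faces as in \cite{Zi02,Me11}. Let $\kappa$ be a proper coloring of $KG^q(G,k)$ with colors $1,\ldots,t$, and let $\alpha=q(k-1)$. Let $X$ be a nonempty face of $\C(G,q)$.
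\begin{itemize}
\item If $|X|\leq\alpha$, put $\lambda(X)=(c,|X|)$, where $X_c$ is the part containing the least element used by $X$.
\item If $|X|>\alpha$, some part has at least $k$ elements. Let $S$ be the lexicographically first $k$-set contained in a part, say in $X_c$. It is stable, and we put $\lambda(X)=(c,\alpha+\kappa(S))$.
\end{itemize}
The map $\lambda$ is equivariant. The faces in a chain have distinct sizes. A chain cannot carry all the labels $(c,\alpha+i)$, $c\in\Gamma$, for a fixed color $i$, since its largest face would then contain $q$ disjoint stable sets of color $i$. So $\lambda$ is a simplicial map from the barycentric subdivision of $\C(G,q)$ to $\Gamma^{*\alpha}*(\partial\sigma^{q-1})^{*t}$. This complex is fixed-point-free and has dimension $\alpha+t(q-1)-1$. Proposition~\ref{prop:main} gives $\alpha+t(q-1)\geq n$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gen}]
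This is the product argument of \cite{AlFrLo86}. Let $r=qm$ and $n\geq rk+(t-1)(r-1)$, and color the stable $k$-sets with $t$ colors. We must find $r$ disjoint ones of the same color. Put $n_1=qk+(t-1)(q-1)$. Induced subgraphs of $G$ are $q$-admissible, so by Theorem~\ref{thm:kneser} every $n_1$-subset of $[n]$ contains $q$ disjoint stable $k$-sets of one color. Give it such a color. Since $n\geq mn_1+(t-1)(m-1)$, there are $m$ disjoint $n_1$-subsets of the same color, by \eqref{eq:afl} if $m\geq2$ and trivially if $m=1$. Together they contain the $r$ sets we need.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tverberg}]
We use the usual test map. A point of $\Gamma^{*n}$ is a formal convex combination $\sum_c\mu_cy_c$, where the $y_c$ lie in pairwise disjoint faces of $\sigma^{n-1}$. Let $\Psi$ send it to the orthogonal projection of $(\mu_c,\mu_cf(y_c))_{c\in\Gamma}\in(\mathbb{R}^{d+1})^\Gamma$ on the subspace of families with sum zero. This map is continuous and equivariant. It vanishes exactly when all the $\mu_c$ equal $1/q$ and all the $f(y_c)$ coincide. The unit sphere of the subspace is equivariantly homeomorphic to $(\partial\sigma^{q-1})^{*(d+1)}$, which is fixed-point-free and of dimension $n-2$. Therefore
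\begin{equation}\label{eq:zero}
\Psi\mbox{ has a zero on every subcomplex with the Tucker property.}
\end{equation}
By Proposition~\ref{prop:main}, there are $q$ disjoint stable sets whose faces have intersecting images. Since $q>\Delta$, the remaining vertices can be added to them one by one while keeping them stable.
\end{proof}

To prove Theorem~\ref{thm:count}, we replace the graph polynomial by a polynomial vanishing on all the Tverberg partitions. The next lemma tells us which polynomials have an essential multiple, and the one after it shows that there are many of them.

\begin{lemma}\label{lem:dual}
Let $n$ be odd and $\ba\in\{0,\ldots,p-2\}^n$. If $F\in P_\ba$ is invariant and $F\notin NP_\ba$, then $FH$ is essential for some invariant $H\in P_{\bar\ba}$.
\end{lemma}

\begin{proof}
In one variable, the product of functions $P_a\otimes P_{p-1}\to P_{p-1}$ and the evaluation $P_a\otimes P_a^*\to\F_p$ form an equivariant chain map
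$$P_a\otimes\left(P_{p-1}\to P_a^*\right)\longrightarrow\left(P_{p-1}\to\F_p\right).$$
Indeed, both ways round send $g\otimes h$ to $\sum_cg(c)h(c)$. Take the tensor product of these maps over the $n$ variables, and insert the invariant element $F\in P_\ba$. We obtain an equivariant map from the sequence \eqref{eq:exact} for $\ba$ to the sequence \eqref{eq:exact} for $\mathbf{0}$. At the left end it is the multiplication $P_{\bar\ba}\to\Z$ by $F$, and at the right end it is the evaluation $P_\ba^*\to\F_p$ at $F$. By naturality of \eqref{eq:shift}, the diagram
$$\begin{array}{ccc}
\hat H^{-n}(P_\ba^*)&\stackrel{\cong}{\longrightarrow}&\hat H^0(P_{\bar\ba})\\[2pt]
\downarrow&&\downarrow\\
\hat H^{-n}(\F_p)&\stackrel{\cong}{\longrightarrow}&\hat H^0(\Z)
\end{array}$$
commutes. Choose a linear form $\psi\in P_\ba^*$ which vanishes on $NP_\ba$ but not on $F$. Then $N\psi=\psi\circ N=0$. Since $n$ is odd, $\psi$ represents a class of $\hat H^{-n}(P_\ba^*)$, and its image in $\hat H^{-n}(\F_p)=\F_p$ is $\psi(F)\neq0$. So the right vertical map is nonzero, which is the assertion.
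\end{proof}

\begin{lemma}\label{lem:blocks}
Let $p$ be odd and $\ba=\left(\frac{p-3}2,\ldots,\frac{p-3}2\right)$. Then $\dim\hat H^0(P_\ba)\geq\gamma_p^{n-1}$.
\end{lemma}

\begin{proof}
This is a known computation in the representation ring of $Z_p$; compare \cite{BeSy20}. Put $\delta(J_i)=\sin(i\pi/p)/\sin(\pi/p)$, and extend $\delta$ additively to direct sums. We have the rules \cite{Gr62,Al86}
$$J_2\otimes J_i\cong J_{i-1}\oplus J_{i+1}\quad(1\leq i<p),\qquad J_2\otimes J_p\cong J_p\oplus J_p,$$
where $J_0=0$. Since $\delta(J_2)=2\cos(\pi/p)$ and $\delta(J_p)=0$, they give $\delta(J_2\otimes M)=\delta(J_2)\delta(M)$ for all $M$. They also express each $J_i$ as an integer polynomial in $J_2$ in the representation ring. Hence $\delta$ is multiplicative on all tensor products.

The largest value of $\delta$ on a block is
$$\delta(J_{(p-1)/2})=\frac{\cos(\pi/2p)}{\sin(\pi/p)}=\gamma_p.$$
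As $P_\ba\cong J_{(p-1)/2}^{\otimes n}$, we have $\delta(P_\ba)=\gamma_p^n$. A free block contributes $0$ to this number, and any other block at most $\gamma_p$. So there are at least $\gamma_p^{n-1}$ non-free blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The integer $n=(p-1)(d+1)+1$ is odd. Let $f:\sigma^{n-1}\to\mathbb{R}^d$ be continuous, and let $Y$ be the set of vectors $x\in\F_p^n$ whose $p$ fibers form a Tverberg partition of $f$. Each Tverberg partition accounts for $p!$ vectors of $Y$, that is, for $(p-1)!$ orbits of $Z_p$. We must show that $Y$ has at least $\gamma_p^{n-1}$ orbits.

Suppose that it has fewer, and let $\ba$ be as in Lemma~\ref{lem:blocks}. For an invariant polynomial, vanishing on an orbit is one linear condition. The invariant polynomials of $P_\ba$ that vanish on $Y$ thus have codimension less than $\gamma_p^{n-1}$ in $P_\ba^{Z_p}$. By Lemma~\ref{lem:blocks}, the norms have codimension at least $\gamma_p^{n-1}$. Hence some invariant $F\in P_\ba$ vanishes on $Y$ and is not a norm.

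By Lemma~\ref{lem:dual}, some multiple $FH$ is essential. By Lemma~\ref{lem:tucker} and \eqref{eq:zero}, the map $\Psi$ has a zero in a closed facet $x$ with $F(x)H(x)\neq0$. But a facet containing a zero of $\Psi$ belongs to $Y$, so $F(x)=0$. This is a contradiction.
\end{proof}

\section{Short proof of the linear bound for prime powers}\label{sec:powers}

It remains to prove case (b) of Proposition~\ref{prop:main}. Here we show that $\C(G,q)$ is $(n-2)$-connected. The induction follows the one for chessboard complexes in \cite{BjLoVrZi94}, with the difference that a vertex which has lost too many colors counts for a fraction of a dimension.

For a real number $w$, write $\eta(\K)\geq w$ if the complex $\K$ is $(\lceil w\rceil-2)$-connected. This is no condition when $w\leq0$, and it means that $\K$ has a vertex when $0<w\leq1$. We use the nerve lemma \cite{BjLoVrZi94} in the following form: if $\K$ is the union of a finite nonempty family of subcomplexes, and every intersection of $j\geq1$ of them has $\eta\geq w-j+1$, then $\eta(\K)\geq w$.

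Given a finite list $L(v)$ of colors for each vertex $v$ of $G$, let $\C(G,L)$ be the complex of proper partial colorings from these lists. Its vertices are the pairs $(v,c)$ with $c\in L(v)$. Put $\tau(y)=\min(1,\max(0,y))$.

\begin{lemma}\label{lem:conn}
Let $\Delta\geq1$ and let $G$ have maximum degree at most $\Delta$. Then $\eta(\C(G,L))\geq w(G,L)$, where
$$w(G,L)=\sum_{v}\tau\left(\frac{|L(v)|-2\deg(v)}{\Delta}\right).$$
\end{lemma}

\begin{proof}
We use induction on the number of vertices, with $\Delta$ fixed. We may assume that $w=w(G,L)$ is positive, so that some vertex $v$ has $|L(v)|>\deg(v)$. Every proper partial coloring either colors $v$ or extends to $v$. Hence $\C(G,L)$ is the union of the closed stars of the vertices $(v,c)$, for $c\in L(v)$. Each star is contractible.

The stars for a set $S$ of $j\geq2$ colors intersect in $\C(G-v,L_S)$, where $L_S$ is obtained by deleting $S$ from the lists of the neighbors of $v$. Such a neighbor $u$ loses at most $j$ colors and exactly one edge, so $|L(u)|-2\deg(u)$ decreases by at most $j-2$. Therefore
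$$w(G-v,L_S)\geq w-1-\deg(v)\,\frac{j-2}{\Delta}\geq w-j+1.$$
The induction hypothesis and the nerve lemma give $\eta(\C(G,L))\geq w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} in case \textup{(b)}]
If $\Delta=0$, then $\C(G,q)=\Gamma^{*n}$. If $\Delta\geq1$, take $L(v)=\Gamma$ for all $v$; since $q\geq3\Delta$, we get $w(G,L)=n$. In both cases, $\C(G,q)$ is $(n-2)$-connected.

An $(n-2)$-connected $\Gamma$-complex $\K$ has no equivariant map to a fixed-point-free $\Gamma$-complex $\LL$ of dimension at most $n-2$ \cite{Vo00}. We recall the reason. We may assume that $n\geq2$, and that $\LL$ is connected, by passing to the component containing the image. By the localization theorem, the map $H^*(B\Gamma;\F_p)\to H^*_\Gamma(\LL;\F_p)$ has a nonzero kernel. So in the spectral sequence of the Borel construction of $\LL$, a nonzero element of the bottom row is killed by a differential $d_j$ with $j\leq n-1$. By naturality, this element would vanish on the page $E_n$ for $\K$ as well. That is impossible, since the rows $1,\ldots,n-2$ for $\K$ are zero.
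\end{proof}

\section{Concluding remarks}

Proposition~\ref{prop:main} also gives a linear bound in the fair splitting problem studied by Black, Cetin, Frick, Pacun and Setiabrata \cite{BlCeFrPaSe20}. Let the vertices of a $q$-admissible graph be partitioned into sets $V_1,\ldots,V_t$ with $|V_i|=qk_i-1$. Then there are $q$ disjoint stable sets, each containing exactly $k_i-1$ vertices of every $V_i$. To see this, let $\alpha$ be the largest size of a face of $\C(G,q)$ in which, for every $i$, no part has $k_i$ vertices of $V_i$. Label these faces by the first rule in the proof of Theorem~\ref{thm:kneser}, and the others by the second rule, applied to the stable $k_i$-subsets of $V_i$ with color $i$. We get $\alpha\geq n-t(q-1)=q\sum_i(k_i-1)$, which is the claim.

Several questions are not answered here. For prime powers that are not prime, we do not know whether $q>2\Delta$ suffices in Theorem~\ref{thm:tverberg}. For Kneser hypergraphs, the right condition may be $r>\Delta$, for every integer $r$. When $n=rk$ this is the Hajnal--Szemer\'edi theorem \cite{HaSz70}, and a clique on $r+1$ vertices shows that no weaker condition on $\Delta$ is possible. The $(r-1)$-th power of the cycle, which is the subject of \cite{Zi02,AlDrLu09}, has degree $2r-2$ and is not covered by any such condition.

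Finally, Theorem~\ref{thm:count} does not prove Sierksma's conjecture itself, and it gives nothing for $p=3$. For $p=7$, each additional dimension multiplies the bound of \cite{VuZi93} by about $43$, our bound by about $129$, and Sierksma's number by $720$. For large $p$, the remaining gap is the one between $p/\pi$ and $p/e$.

\end{document}
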